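\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{bm}
\usepackage{upgreek}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=4em}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\dmul}{dmul}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\nmul}{nmul}
\DeclareMathOperator{\I}{I}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\deft}[1]{\textbf{\textup{#1}}}
\newcommand{\ca}{\mathcal}
\newcommand{\cao}{\mathfrak{o}}
\newcommand{\der}{\partial}
\newcommand{\x}{\times}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\succe}{\succcurlyeq}
\newcommand{\dprec}{\mathrel{\dot{\prec}}}
\newcommand{\dprece}{\mathrel{\dot{\preccurlyeq}}}
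\newcommand{\dsucc}{\mathrel{\dot{\succ}}}
\newcommand{\dsucce}{\mathrel{\dot{\succcurlyeq}}}
\newcommand{\dasymp}{\mathrel{\dot{\asymp}}}
\newcommand{\dsim}{\mathrel{\dot{\sim}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\title{Definably closed subfields of transseries fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the definably closed subsets of the differential field of logarithmic-exponential transseries.
They are the real closed differential subfields that are closed under taking standard parts and under solving those quasilinear differential equations that have only one bounded solution.
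After adding three explicit unary operations, the same description holds in every closed $H$-field, for instance in every maximal Hardy field.
Consequently, every definable function is piecewise a composition of functions from an explicit list.

The proof passes to a differential-henselian coarsening, where we extend embeddings that are congruent to the identity modulo a differential ideal, and returns to the natural valuation by means of a lift of the differential residue field.
\end{abstract}
\maketitle

\section{Introduction}

The differential field $\T$ of logarithmic-exponential transseries \cite{dmm} grew out of work of Dahn and G\"{o}ring on real exponentiation and of \'{E}calle on limit cycles.
Its elements are formal series built from an infinitely large variable $x$ using exponentials and logarithms.
Aschenbrenner, van den Dries, and van der Hoeven \cite{adh} showed that $\T$ is a \emph{closed $H$-field}, that is, an $\upomega$-free newtonian Liouville closed $H$-field, and that the theory of closed $H$-fields eliminates quantifiers in a suitable language.
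Further models are the surreal numbers with the derivation of Berarducci and Mantova \cite{adh-surreals} and all maximal Hardy fields \cite{adh-hardy}.

Quantifier elimination describes the definable sets.
It leaves open the problem of describing the definable functions or, equivalently, the definable closure $\dcl(A)$ of a set $A$.
In a real closed field, $\dcl(A)$ is the real closure of the field generated by $A$, and in a differentially closed field it is the differential field generated by $A$.
In $\T$ the answer is more delicate.
Consider the series
\[
\sum_{n} (-1)^n n!\,x^{-n-1} \qquad\text{and}\qquad \sum_{n} n!\,x^{-n-1},
\]
which satisfy $y-y'=1/x$ and $y+y'=1/x$, respectively.
The first is the only bounded solution of its equation, so it is definable over $x$.
The second has the same type over $x$ as its sum with $e^{-x}$.
We show that all definable elements arise by iterating steps like the one that produced the first series.

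Let $M$ be a closed $H$-field with constant field $C$.
Let $\ca O$ be the convex hull of $C$, with maximal ideal $\cao$ and standard part map $\st\colon \ca O \to C$.
A differential polynomial $P$ over $M$ is \emph{quasilinear} if it has Newton degree $1$; the newtonianity of $M$ says that such a $P$ has a zero in $\ca O$.
We call $P$ \deft{rigid} if it is quasilinear and has only one zero in $\ca O$.
This can be tested on a linear equation: a quasilinear $P$ is rigid exactly when its linearization at a zero in $\ca O$ has no nonzero solution in $\ca O$ (Lemma~\ref{lem:linear}).
We also need three bijections that underlie the quantifier elimination in \cite{adh}:
\begin{equation}\label{eq:three}
\der\colon \cao \to \I(M), \qquad \omega\colon \Uplambda(M) \to \Upomega(M), \qquad \sigma\colon \Upgamma(M) \to M\setminus\Upomega(M).
\end{equation}
Here $\omega(z)=-2z'-z^2$ and $\sigma(y)=\omega(-y'/y)+y^2$, and the sets are recalled in Section~\ref{sec:prelim}.

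\begin{thm}\label{thm:main}
A subset $H$ of a closed $H$-field $M$ is definably closed if and only if:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} $H$ is a real closed differential subfield of $M$ with $\st(H\cap\ca O)\subseteq H$;
\item\label{D2} $H$ is closed under the inverses of the maps \eqref{eq:three};
\item\label{D3} for every rigid $P\in H\{Y\}$, the zero of $P$ in $\ca O$ lies in $H$.
\end{enumerate}
\end{thm}

Thus every definable function is piecewise a composition of semialgebraic functions, the derivation, the standard part map, the three inverses, and solution maps of rigid equations (Corollary~\ref{cor:terms}).
In $\T$ itself one condition can be dropped.

\begin{thm}[Corollary~\ref{cor:T}]
A subset of $\T$ is definably closed if and only if it satisfies \ref{D1} and \ref{D3}.
\end{thm}

The closest earlier work consists of two recent preprints of Aschenbrenner, van den Dries, and van der Hoeven.
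In \cite{adh-aut} they show that several subfields of $\T$, including $\R$ and the fields of exponential and of logarithmic transseries, are definably closed, by exhibiting them as fixed fields of automorphisms.
In \cite{adh-dcl} they study definable closure in arbitrary closed $H$-fields.
We have seen only excerpts of \cite{adh-dcl}; these relate the definable closure of an $H$-subfield to its immediate extensions, using flattening and the substitution $x\mapsto x+1$.
We therefore claim no novelty for Section~\ref{sec:immediate}, where we show with the same two devices that $\dcl(H)$ is an immediate extension of $H$ under a mild hypothesis.
Our contribution is to determine \emph{which} immediate extension it is, and to our knowledge this was open even for $\T$.
In the related setting of existentially closed valued differential fields with many constants, Rideau \cite{rideau} computed the value group and residue field of the definable closure and showed that it can be larger than the henselization of the generated differential field.

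Our method comes from Pynn-Coates's work on transserial tame pairs \cite{pc-pairs}.
There a closed $H$-field is split into a differential-henselian coarsening and a differential residue field, embeddings are extended first along the residue field and then in the coarsening, and newtonianity is recovered by uncoarsening.
We use this scheme to move elements by a prescribed amount.
Suppose that $y\in\dcl(H)\setminus H$ is immediate over $H$.
Then $y$ approximately satisfies a simplest differential equation over $H$, which is quasilinear after an affine change of variable (Section~\ref{sec:nests}).
We must show that this equation cannot have two solutions $z$ and $z+e$ near $y$.
An automorphism over $H$ sending $z$ to $z+e$ need not visibly move $y$, because $y-z$ may be far larger than $e$.
In Section~\ref{sec:close} we prove that an embedding that is congruent to the identity modulo a differential ideal of a coarsened valuation ring extends, with the same congruence, to a definably closed field.
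In Section~\ref{sec:main} we choose the ideal so that the extension moves $y-z$ by less than $e$, and hence moves $y$.
Section~\ref{sec:T} specializes the results to~$\T$.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the conventions of \cite{adh}.
In particular, $m,n\in\N$, all fields and residue fields have characteristic $0$, and $f^\dagger\coloneqq f'/f$.
The prefix ``d-'' abbreviates ``differential'' or ``differentially''.
In an ordered abelian group, $\alpha=o(\beta)$ means that $n|\alpha|\les|\beta|$ for all~$n$.

\subsection{Valued differential fields}
Let $K$ be a valued differential field with valuation $v$, valuation ring $\ca O_K$, and value group $\Gamma_K$.
We write $f\prece g$, $f\prec g$, $f\asymp g$, and $f\sim g$ for $vf\ges vg$, $vf>vg$, $vf=vg$, and $f-g\prec g$.
These relations extend to $K\{Y\}$ by letting $v(P)$ be the least valuation of a coefficient of $P$.

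Let $P\in K\{Y\}$ be nonzero of order $r$.
Its homogeneous part of degree $d$ is $P_d$, and we put $P_{+a}\coloneqq P(a+Y)$, $P_{\x g}\coloneqq P(gY)$, and $P_{+a,\x g}\coloneqq P(a+gY)$.
The \deft{complexity} of $P$ is the triple $(r,\deg_{Y^{(r)}}P,\deg P)$, ordered lexicographically.
Any nonzero $K$-linear combination of the partial derivatives $\partial P/\partial Y^{(i)}$ has lower complexity than $P$.
The \deft{separant} of $P$ is $\partial P/\partial Y^{(r)}$.

Suppose that $K$ has \deft{small derivation}, meaning that $f\prec1$ implies $f'\prec 1$.
Then $\ddeg P$ and $\dmul P$ denote the largest and the least $d$ with $P_d\asymp P$.
We call $K$ \deft{d-henselian} if its differential residue field is linearly surjective and every $P\in\ca O_K\{Y\}$ with $P_0\prec 1$ and $P_1\asymp 1$ has a zero $y\prec 1$ in $K$.
A \deft{lift} of the differential residue field is a differential subfield of $\ca O_K$ that the residue map sends onto it.

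\begin{fact}\label{fact:ddeg}
Let $K$ have small derivation, let $P,Q\in K\{Y\}$ be nonzero, and let $g\in K^\x$.
\begin{enumerate}
\item\label{dd1} If $a\prece 1$, then $P_{+a}\asymp P$ and $\ddeg P_{+a}=\ddeg P$. If moreover $\ddeg P=0$, then $P(a)\sim P(0)\asymp P$ \cite[4.5.1, 6.6.5]{adh}.
\item\label{dd2} If $P$ is homogeneous of degree $d$, then $v(P_{\x g})=v(P)+d\,vg+o(vg)$ \cite[4.5.1, 6.1.3]{adh}. Hence for any $P$ we have $\ddeg P_{\x g}=\ddeg P$ if $g\asymp 1$, and $\ddeg P_{\x g}\les\dmul P$ if $g\prec 1$.
\item\label{dd3} If $\Gamma_K$ is divisible and $P,Q$ are homogeneous of different degrees, then $P_{\x f}\asymp Q_{\x f}$ for some $f\in K^\x$ \cite[6.0.1]{adh}.
\item\label{dd4} If $K$ is d-henselian, then its differential residue field has a lift, and $P$ has a zero in $\ca O_K$ whenever $\ddeg P=1$ \cite[7.1.1, 7.1.3]{adh}.
\item\label{dd5} $K$ has a spherically complete extension with small derivation and value group $\Gamma_K$. If the differential residue field of $K$ is linearly surjective, then this extension can be taken immediate and d-henselian \cite[6.3.1, 6.9.5, 7.0.2]{adh}.
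\end{enumerate}
\end{fact}

For the first claim in \ref{dd5}, one passes to the gaussian extension $K\langle Y\rangle$ to make the derivation of the residue field nontrivial.

For a subfield $F$ of $K$, an \deft{$F$-ball} is a set $B=a+g\ca O_K$ with center $a\in F$ and radius $g\in F^\x$.
We keep the name $B$ for the ball with the same center and radius in any other valued field containing $F$.
By Fact~\ref{fact:ddeg}, the number $\ddeg_B P\coloneqq\ddeg P_{+a,\x g}$ depends only on $B$ and $P$, does not increase when $B$ shrinks, and is positive if $P$ has a zero in $B$.

The next lemma is our way of extending embeddings.
We write $\iota P$ for the result of applying an embedding $\iota$ to the coefficients of $P$.

\begin{lem}\label{lem:extend}
Let $F$ be a differential subfield of a differential field $K$, let $U$ be a subgroup of $K^\x$, and let $\iota\colon F\to K$ be a differential field embedding.
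Let $P\in F\{Y\}\setminus F$ and $u,\tilde u\in K$ satisfy $P(u)=(\iota P)(\tilde u)=0$.
Suppose that $Q(u)\neq0$ and $(\iota Q)(\tilde u)\in Q(u)U$ for all nonzero $Q\in F\{Y\}$ of lower complexity than $P$.
Then every $f\in F\langle u\rangle^\x$ is a quotient of two such $Q(u)$, and $\iota$ extends to a differential field embedding of $F\langle u\rangle$ with $\iota u=\tilde u$ and $\iota f\in fU$ for all~$f$.
\end{lem}
\begin{proof}
Let $r$ be the order of $P$.
The elements $u,\dots,u^{(r-1)}$ are algebraically independent over $F$, and $P$ gives the minimum polynomial of $u^{(r)}$ over the field they generate.
The separant of $P$ does not vanish at $u$, so differentiating $P(u)=0$ expresses $u^{(r+1)}$ rationally in $u,\dots,u^{(r)}$.
The same holds for $\tilde u$ and $\iota P$ over $\iota F$, and all claims follow.
\end{proof}

\subsection{Closed \texorpdfstring{$H$}{H}-fields}
Let $M$ be a closed $H$-field, with $C$, $\ca O$, $\cao$ as in the introduction.
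An \deft{$H$-subfield} of $M$ is a differential subfield $E$ with $\st(E\cap\ca O)\subseteq E$.
Its constant field is $C_E$ and its real closure in $M$ is $E^{\rc}$.
We use freely the basic rules of \cite[Chapter~9]{adh}: for nonzero $f,g\not\asymp 1$ and for $\varepsilon\prece1$,
\[
f\sim g\ \Rightarrow\ f'\sim g', \qquad |vf|\les n|vg|\ \Rightarrow\ f^\dagger\prece g^\dagger, \qquad f\succ1\ \Rightarrow\ f^\dagger>0, \qquad \varepsilon'\prec f^\dagger.
\]
An $H$-subfield $E$ is \deft{grounded} if $\{v(f^\dagger): f\in E^\x,\ f\not\asymp1\}$ has a maximum.
An element $\phi\in E$ is \deft{active in $E$} if $\phi\succe f^\dagger$ for some $f\in E^\x$ with $f\not\asymp1$, and ``active'' alone means active in $M$.
Put
\begin{align*}
\Upgamma(E)&\coloneqq\{f^\dagger: f\in E,\ f\succ1\}, & \Uplambda(E)&\coloneqq\{-\phi^\dagger:\phi\in\Upgamma(E)\},\\
\I(M)&\coloneqq\der\cao, & \Upomega(M)&\coloneqq\omega(M).
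\end{align*}

For $\phi>0$ in $M$, replacing $\der$ by $\phi^{-1}\der$ gives a closed $H$-field $M^\phi$, which has small derivation if $\phi$ is active.
Rewriting $P\in M\{Y\}$ in terms of the new derivation gives $P^\phi\in M^\phi\{Y\}$, which has the same complexity and the same values as $P$.
For $P\neq 0$, the numbers $\ddeg P^\phi$ and $\dmul P^\phi$ are constant for active $\phi$ of sufficiently large valuation.
Their eventual values are the \deft{Newton degree} $\ndeg P$ and the Newton multiplicity $\nmul P$.
If $\ndeg P=1$, then $P$ has a zero in $\ca O$, and if $\nmul P=1$, then $P$ has a zero in $\cao$ \cite[Section~14.3]{adh}.
For $B=a+g\ca O$ we put $\ndeg_BP\coloneqq\ndeg P_{+a,\x g}$, which has the properties listed above for $\ddeg_B P$.

\begin{fact}\label{fact:closed}
Let $E$ be an $H$-subfield of $M$.
\begin{enumerate}
\item\label{cl1} Every $H$-field extends to a closed $H$-field. If $E$ is grounded or $\upomega$-free, then every ordered valued differential field embedding of $E$ into a closed $H$-field is elementary as a partial map on $M$. In particular, if $E$ is closed, then it is an elementary substructure of $M$ \cite[16.0.1, Sections~16.2, 16.3]{adh}.
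\item\label{cl2} $E$ is contained in an elementary substructure of $M$ that is d-algebraic over $E$, so $\dcl(E)$ is d-algebraic over $E$ \cite[Section~16.4]{adh}.
\item\label{cl3} The positive active elements form the set $\Upgamma(M)=\{f':f>C\}$, and the elements that are not active form $\I(M)$. The maps \eqref{eq:three} are bijections, and the last two are strictly increasing \cite[Sections~11.8, 14.2]{adh}.
\item\label{cl4} If $E$ is real closed but neither grounded nor $\upomega$-free, then either some $\phi>0$ in $E$ satisfies $\varepsilon'\prec\phi\prec\varepsilon^\dagger$ for all nonzero $\varepsilon\prec1$ in $E$, or some $f\in E$ satisfies $\omega(\Uplambda(E))<f<\sigma(\Upgamma(E))$ \cite[9.2.16, 11.8.30]{adh}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:omega}
Let $E$ be an $\upomega$-free $H$-subfield of $M$.
\begin{enumerate}
\item\label{om1} Every d-algebraic $H$-field extension of $E$ is $\upomega$-free. So is every $H$-subfield of $E$ whose elements $>C$ are coinitial among those of $E$ \cite[13.6.1, Section~11.7]{adh}.
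\item\label{om2} Newton degrees of differential polynomials over $E$ are the same in $E$ as in $M$ \cite[Section~13.6]{adh}.
\item\label{om3} If $E$ is real closed, then $M$ contains an immediate d-algebraic extension of $E$ that is real closed and newtonian \cite[14.0.1, 14.5.4]{adh}.
\item\label{om4} If $E$ is real closed and newtonian, then $\der E=E$, $E\cap\I(M)\subseteq(E^\x)^\dagger$, and $E$ has no proper immediate d-algebraic $H$-field extension \cite[14.2.2, 14.2.5, 14.0.2]{adh}.
\end{enumerate}
\end{fact}

\subsection{Coarsening}\label{subsec:coarsen}
Suppose that $1$ is active, which is the case in $M^\phi$ for every active $\phi>0$.
Then $\{vf: f\in M^\x,\ f^\dagger\prec1\}$ is a nontrivial convex subgroup of $\Gamma_M$.
The corresponding coarsening $\dot v$ of $v$ is called the \deft{flattening}.
We write $\dot{\ca O}$, $\dot{\cao}$, $\dprec$, and so on for the objects attached to $\dot v$, and $\ddeg^\flat$ and $\dmul^\flat$ for the degrees computed with $\dot v$.
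For a differential subfield $F$ of $M$, its differential residue field with respect to $\dot v$ is $\dot F\subseteq\dot M$.

\begin{lem}\label{lem:flat}
Suppose that $1$ is active.
\begin{enumerate}
\item\label{fl1} $(M,\dot{\ca O})$ is d-henselian, and every lift of $\dot M$ contains $C$. In particular, $\dot M$ is an $H$-field whose valuation ring is the image of $\ca O$.
\item\label{fl2} If $f\in M^\x$ and $\dot vf\neq0$, then $f^\dagger\succe1$, $v(f^\dagger)=o(vf)$, and $f^{(n)}\sim f(f^\dagger)^n$ for all $n$.
\item\label{fl3} Let $\theta\prece1$ be positive and active, and let $P\in M\{Y\}$ be nonzero. Then $\theta\dasymp1$ and $(P^\theta)_d\dasymp P_d$ for all $d$. Hence $\ddeg P^\theta$ and $\ndeg P$ lie between $\dmul^\flat P$ and $\ddeg^\flat P$.
\end{enumerate}
\end{lem}
\begin{proof}
The flattening of a newtonian field is d-henselian \cite[Section~14.1]{adh}.
For the rest of \ref{fl1} we argue as in \cite[Lemma~3.1]{pc-pairs}.
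Let $\bm k$ be a lift and write $c\in C$ as $a+\varepsilon$ with $a\in\bm k$ and $\varepsilon\dprec1$.
Then $a'=-\varepsilon'$ lies in $\bm k\cap\dot{\cao}=\{0\}$, so $\varepsilon$ is an infinitesimal constant, and $c=a$.

For \ref{fl2}, put $s\coloneqq f^\dagger$, so $s\succe1$.
If $0\neq h\prec 1$ and $h^\dagger\succe1$, then $(|h|^{1/n})'\prec1$ for all $n\ges 1$, which gives $v(h^\dagger)=o(vh)$.
This shows $vs=o(vf)$, and also $s^\dagger\prec s$ if $s\succ1$.
If $s\asymp1$, then $s^\dagger\prec s$ because $s'$ is not active.
Now $f^{(n)}\sim fs^n\not\asymp1$ implies $f^{(n+1)}\sim fs^n(s+ns^\dagger)\sim fs^{n+1}$.

For \ref{fl3}, take $x>C$ with $x'=1$.
Then $x\dasymp1$ and $x^{-2}\asymp(1/x)'\prec\theta\prece1$, so $\theta\dasymp1$.
Therefore the substitution $P\mapsto P^\theta$ and its inverse are linear changes of variables with coefficients in $\dot{\ca O}$.
\end{proof}

\subsection{Conventions}
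Definable closure and conditions \ref{D1}--\ref{D3} are unchanged in elementary extensions.
From now on we thus assume that $M$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$ of uncountable cofinality.
A set is \deft{small} if it has size less than $\kappa$, and the subfields of $M$ that we consider are small.
Replacing $M$ by $M^\phi$ for a positive $\phi$ in an $H$-subfield $H$ affects neither $\dcl(H)$, nor Newton degrees, nor $\upomega$-freeness.

\section{Regular subfields and immediate extensions}\label{sec:immediate}

\subsection{Anchors}
An $H$-subfield need not be $\upomega$-free, even if it is definably closed.
The following notion covers the remaining cases.

\begin{defn}
An \deft{anchor} of an $H$-subfield $H$ of $M$ is a positive active $\phi\in M$ such that $\phi^\dagger\in H$ and $\phi\prece h^\dagger$ for all $h\in H^\x$ with $h\not\asymp1$.
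We call $H$ \deft{regular} if it is real closed and is $\upomega$-free or has an anchor.
\end{defn}

If $\phi$ is an anchor of $H$, then the flattening of $M^\phi$ has the same valuation ring on $H$ as $v$ does.
Whenever we choose an anchor of $H$, we choose it in $H$ if that is possible.
Regularity is preserved in passing to $M^\theta$ for positive $\theta\in H$.

\begin{lem}\label{lem:regular}
If $H$ satisfies \ref{D1} and \ref{D2}, then $H$ is regular.
\end{lem}
\begin{proof}
If $H$ is grounded, then any $\phi\in\Upgamma(H)$ of maximal valuation is an anchor.
Suppose that $H$ is neither grounded nor $\upomega$-free, and apply Fact~\ref{fact:closed}\ref{cl4}.
In the first case, $\phi$ is active, since otherwise $\phi=\varepsilon'$ with $\varepsilon\in\cao$, and $\varepsilon\in H$ by \ref{D2}.
So $\phi$ is an anchor.

In the second case, we have $\phi\in\Upgamma(M)$ with $f=\sigma(\phi)$ or $f=\omega(-\phi^\dagger)$, and either way $\phi^\dagger\in H$ by \ref{D2}.
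Let $h\succ1$ in $H$.
By the monotonicity of $\sigma$ and $\omega$, we have $\phi<h^\dagger$ or $(\phi/h^\dagger)^\dagger<0$, respectively.
Both imply $\phi\prece h^\dagger$.
\end{proof}

\begin{lem}\label{lem:anchor}
Let $H$ be a real closed $H$-subfield with anchor $\phi$, and take $x>C$ with $x'=\phi$.
\begin{enumerate}
\item If $\phi\notin H$, then $v\phi\notin\Gamma_H$.
\item $H_1\coloneqq H(\phi)^{\rc}$ is an $H$-subfield with anchor $\phi$, and for each $f\in H_1^\x$ there are $h\in H^\x$ and $q\in\Q$ with $f\sim h\phi^q$.
\item $vx\notin\Gamma_{H_1}$, and $H(\phi,x)$ is a grounded $H$-subfield.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii) we may assume that no anchor lies in $H$.
Then every active $b\in H$ satisfies $b\succ\phi$, since otherwise $|b|$ would be an anchor.
This gives (i), and hence the description of $H_1^\x$.
If $f\sim h\phi^q$ and $f\not\asymp1$, then $f^\dagger\asymp h^\dagger+q\phi^\dagger$, which is an active element of $H$, so $f^\dagger\succ\phi$.

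For (iii), we have $x^\dagger\prec\phi$, so $vx=o(\gamma)$ for all nonzero $\gamma\in\Gamma_{H_1}$.
Thus every nonzero element of $H(\phi,x)$ is asymptotic to some $fx^k$ with $f\in H(\phi)$ and $k\in\mathbb Z$, and $v(x^\dagger)$ is the required maximum.
\end{proof}

\begin{lem}\label{lem:elementary}
Let $H$ be regular and let $F\subseteq M$ be an immediate d-algebraic extension of $H$.
Then $F^{\rc}$ is regular and immediate over $H$.
Every differential field embedding $\iota\colon F\to M$ over $H$ with $\iota f\sim f$ for all $f\in F^\x$ is elementary.
\end{lem}
\begin{proof}
Since $H$ is real closed, $F^{\rc}$ is immediate over $H$, and we may extend $\iota$ to arrange that $F=F^{\rc}$.
If $H$ is $\upomega$-free, then so is $F$, and Fact~\ref{fact:closed}\ref{cl1} applies.
Otherwise, take $\phi$ and $x$ as in Lemma~\ref{lem:anchor}.
As $\Gamma_F=\Gamma_H$, the element $\phi$ is an anchor of $F$, and $F$ contains an anchor only if $H$ does.
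The monomials $x^n$ (if $\phi\in H$) or $\phi^mx^n$ (if $\phi\notin H$) have distinct valuations modulo $\Gamma_H$.
Hence $\iota$ extends to a differential field embedding of $F(\phi,x)$ that fixes $\phi$ and $x$ and still satisfies $\iota f\sim f$.
Its domain is grounded, so it is elementary.
\end{proof}

\subsection{The definable closure of a regular subfield}
The automorphisms in the next two proofs, rescaling an exponential and translating $x$, are abstract versions of those in \cite{adh-aut}.
As noted in the introduction, the use of a translation together with the flattening appears in \cite{adh-dcl}.

\begin{prop}\label{prop:newtonian}
Every real closed $\upomega$-free newtonian $H$-subfield $F$ of $M$ is definably closed.
\end{prop}
\begin{proof}
Suppose that $y\in\dcl(F)\setminus F$, and take a small elementary substructure $M_0\supseteq F$ of $M$.
By Zorn and Fact~\ref{fact:omega}\ref{om1},\ref{om2}, there is a maximal real closed newtonian $H$-subfield $E\supseteq F$ of $M_0$ that is d-algebraic over $F$ and omits $y$.
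It is $\upomega$-free but is not an elementary substructure of $M$, so it is not Liouville closed.
Since $\der E=E$, we have $g>0$ in $M_0$ with $g^\dagger\in E\setminus(E^\x)^\dagger$.
If $g\asymp f\in E$, then $g^\dagger-f^\dagger\in E\cap\I(M)\subseteq(E^\x)^\dagger$, which is impossible.
So $vg\notin\Gamma_E$, and $g\mapsto2g$ defines an automorphism of the $\upomega$-free $H$-subfield $E(g)$ over $E$.
It extends to an automorphism $\tau$ of $M$.

Let $E_1\subseteq M_0$ be a real closed newtonian immediate d-algebraic extension of $E(g)^{\rc}$.
Then $y\in E_1$ by maximality.
Each $f\in E\langle y\rangle^\x$ satisfies $f\sim hg^q$ for some $h\in E^\x$ and $q\in\Q$, and $f=\tau f\sim2^qf$ forces $q=0$.
Thus $E\langle y\rangle$ is a proper immediate d-algebraic extension of $E$, contradicting Fact~\ref{fact:omega}\ref{om4}.
\end{proof}

\begin{prop}\label{prop:immediate}
If $H$ is regular, then $\dcl(H)$ is an immediate extension of $H$.
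\end{prop}
\begin{proof}
For $\upomega$-free $H$ this follows from Fact~\ref{fact:omega}\ref{om3} and Proposition~\ref{prop:newtonian}.
So let $\phi$ and $x$ be as in Lemma~\ref{lem:anchor}.

First suppose that $\phi\in H$, and pass to $M^\phi$ to arrange $\phi=1$.
Let
\[
\bm k\ \coloneqq\ \bigcup_n C_H[[\ell_0^{\Q}\cdots\ell_n^{\Q}]], \qquad \ell_0'=1,\quad \ell_{n+1}'=\ell_n^\dagger,
\]
be the $H$-field of logarithmic transseries with coefficients in $C_H$ and rational exponents.
It is real closed, closed under integration, and a union of spherically complete grounded $H$-subfields, so it is $\upomega$-free and newtonian \cite[11.7.15, 15.0.1]{adh}.
Since $u'\prece u/\ell_0$ for $u\in\bm k$, the formula $\tau u\coloneqq\sum_n u^{(n)}/n!$ defines an automorphism of the differential field $\bm k$.
It satisfies $\tau u\sim u$ for $u\neq0$ and $\tau u-u\sim u'$ for $u\notin C_H$, so its fixed field is $C_H$.
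By Fact~\ref{fact:closed}\ref{cl1} applied to the grounded $H$-field $C_H(\ell_0)$, and by saturation, we may embed $\bm k$ in $M$ over $C_H$ with $\ell_0=x$.
Then $\bm k\subseteq\dot{\ca O}$.

Let $u_1,\dots,u_n\in\bm k$ be linearly independent over $C_H$, let $h_1,\dots,h_n\in H^\x$, and let $h$ be an $h_i$ of least valuation.
Since $H\cap\cao\subseteq\dot{\cao}$,
\[
\sum_i h_iu_i\ \dsim\ h\sum_i\st(h_i/h)u_i.
\]
Hence $H$ and $\bm k$ are linearly disjoint over $C_H$, and every nonzero $f$ in the compositum $E\coloneqq H\bm k$ satisfies $f\dsim hu$ for some $h\in H$ and $u\in\bm k$.
So $E$ is an $H$-subfield with divisible value group and constant field $C_H$, and $\bm k$ is a lift of $\dot E$.
Moreover, $\tau$ extends to a differential field automorphism of $E$ over $H$ with $\tau f\sim f$ for all $f\neq0$.

The $\ell_n$ are coinitial among the elements $>C$ of $E$.
So $E$ is $\upomega$-free unless the sequence $\big(\omega(-\ell_n^{\dagger\dagger})\big)$ in $\bm k$ has a pseudolimit $f\in E$ \cite[Section~11.7]{adh}.
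But then $f\dasymp1$, and the $u\in\bm k$ with $f\dsim u$ would be a pseudolimit too, although $\bm k$ is $\upomega$-free.
Thus $E$ is $\upomega$-free, and $\tau$ extends to an automorphism of $M$.

Let $N\subseteq M$ be a real closed newtonian immediate d-algebraic extension of $E^{\rc}$, so $\dcl(H)\subseteq N$ by Proposition~\ref{prop:newtonian}.
Then $\dot N$ is an immediate d-algebraic $H$-field extension of $\dot E\cong\bm k$, and so $\dot N=\dot E$.
Every nonzero $f\in\dcl(H)$ therefore satisfies $f\dsim hu$ with $h\in H$ and $u\in\bm k$.
Applying $\tau$ gives $\tau u\dsim u$, that is, $\tau u=u$.
Hence $u\in C_H$ and $f\sim hu\in H$.

Now suppose that $\phi\notin H$.
By the previous case applied to $H(\phi)^{\rc}$, every nonzero $f\in\dcl(H)$ satisfies $f\sim h\phi^q$ with $h\in H$ and $q\in\Q$.
The automorphism of the grounded $H$-subfield $H(\phi,x)$ over $H$ given by $\phi\mapsto2\phi$ and $x\mapsto2x$ extends to $M$, and this forces $q=0$.
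\end{proof}

\section{Nests and their minimal polynomials}\label{sec:nests}

\subsection{Lowering the degree}
A \deft{nest} over a valued field $F$ is a nonempty chain $\ca B$ of $F$-balls that have no common point in $F$.
A nest has no smallest ball.
If $y\notin F$ lies in an immediate extension of $F$, then the $F$-balls containing $y$ form a nest.

We need to know that a simplest differential polynomial of positive degree on a nest has degree $1$ there.
For $\upomega$-free fields this is in \cite{adh}, and for asymptotic fields with small derivation and linearly surjective differential residue field see \cite{pc-dh}, which builds on \cite{dpc}.
Neither covers $H$-fields with an anchor, so we give a direct argument.

\begin{lem}\label{lem:lower}
Let $K$ be a valued differential field with small derivation and divisible value group, and let $\ca G\subseteq K^\x$ satisfy $v(\ca G)=\Gamma_K$.
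Let $\ca B$ be a nonempty chain of $K$-balls and let $P\in K\{Y\}$ satisfy $\ddeg_BP\ges2$ for all $B\in\ca B$.
Then there are $g\in\ca G$ and $i\in\N$ such that the $Q\in K\{Y\}$ defined by $Q_{\x g}=\partial P_{\x g}/\partial Y^{(i)}$ is nonzero and satisfies $\ddeg_BQ\ges1$ for all $B\in\ca B$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:ddeg}\ref{dd5}, the balls in $\ca B$ have a common point $\ell$ in an extension of $K$ with small derivation and value group $\Gamma_K$.
Put $A\coloneqq P_{+\ell}-P(\ell)$, so $\ddeg A_{\x f}\ges2$ for every radius $f$ of a ball in $\ca B$.
For any choice of $g$ and $i$, we have $Q_{+\ell,\x g}=\partial A_{\x g}/\partial Y^{(i)}$.
If $A_1=0$, then $Q(\ell)=0$, so any $g$ and $i$ with $Q\neq0$ will do.

Suppose that $A_1\neq0$.
For each $d\ges2$ with $A_d\neq0$, the difference $v((A_d)_{\x f})-v((A_1)_{\x f})$ is a strictly increasing function of $vf$ with a zero $\alpha_d\in\Gamma_K$, by Fact~\ref{fact:ddeg}\ref{dd2},\ref{dd3}.
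Take $g\in\ca G$ with $vg=\max_d\alpha_d$.
Then $\ddeg A_{\x g}\ges2$, while $\ddeg A_{\x f}=1$ for all $f\prec g$.
So the ball with center $\ell$ and radius $g$ is contained in every $B\in\ca B$.
Take a monomial of degree at least $2$ whose coefficient in $A_{\x g}$ has least valuation, and let $Y^{(i)}$ occur in it.
Then $\ddeg Q_{+\ell,\x g}\ges1$, and the lemma follows.
\end{proof}

To keep track of fields of definition we use the following coordinates.
Let $H$ be a differential subfield of $M$, and let $g\in M^\x$ and $\theta>0$ satisfy $g^\dagger,\theta^\dagger\in H$.
Define linear forms $Z_i\in H\{Y\}$ by $Z_0\coloneqq Y$ and $Z_{i+1}\coloneqq Z_i'-(g^\dagger+i\theta^\dagger)Z_i$.
Then $Z_i$ is $Y^{(i)}$ plus terms of lower order, and $(Z_i)^\theta_{\x g}=g\theta^iY^{(i)}$ by induction.
Thus each $P\in H\{Y\}$ of order at most $r$ equals $\tilde P(Z_0,\dots,Z_r)$ for an ordinary polynomial $\tilde P$ over $H$, and
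\begin{equation}\label{eq:coordinates}
P^\theta_{\x g}\ =\ \tilde P\big(gY,\ g\theta Y',\ \dots,\ g\theta^rY^{(r)}\big).
\end{equation}

\subsection{Nests over regular subfields}
Let $H$ be regular and let $\ca B$ be a nest over $H$, with its balls taken in $M$.
For nonzero $P\in H\{Y\}$, put $\ndeg_{\ca B}P\coloneqq\min_{B\in\ca B}\ndeg_BP$.
A \deft{minimal polynomial} of $\ca B$ is such a $P$ of least complexity subject to $\ndeg_{\ca B}P\ges1$.

\begin{prop}\label{prop:nest}
Let $H$ and $\ca B$ be as above.
\begin{enumerate}
\item\label{ne1} Let $h\in H^\x$ with $h\not\asymp1$, and let finitely many nonzero $P\in H\{Y\}$ be given. For each sufficiently small $B\in\ca B$ there is a positive active $\theta\prece h^\dagger$ with $\theta^\dagger\in H$ such that $\ddeg_BP^\theta=\ndeg_{\ca B}P$ for all these $P$.
\item\label{ne2} If $P$ is a minimal polynomial of $\ca B$, then $\ndeg_{\ca B}P=1$ and $P$ has a zero in $\bigcap\ca B$.
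\end{enumerate}
\end{prop}
\begin{proof}
The last claim follows from $\ndeg_{\ca B}P=1$ by newtonianity and saturation.

Suppose that $H$ is $\upomega$-free.
Then \ref{ne1} holds with $\theta\in H$ by Fact~\ref{fact:omega}\ref{om2}.
The nest corresponds to a divergent pseudocauchy sequence in $H$, and its minimal polynomials are the minimal differential polynomials of that sequence \cite[11.4.12, 11.4.13]{adh}.
Over an $\upomega$-free $H$-field with divisible value group, these have Newton degree $1$ in the cut of the sequence \cite[14.5.1]{adh}.
This gives \ref{ne2}.

Now let $\phi$ be an anchor of $H$, and use the flattening of $M^\phi$.
If $B'\subsetneq B$ in $\ca B$, then the ratio of their radii lies in $H\cap\cao\subseteq\dot{\cao}$.
Using a common center for $B'$ and $B$, Fact~\ref{fact:ddeg}\ref{dd2} and Lemma~\ref{lem:flat}\ref{fl3} show that both $\ndeg_BP$ and $\ddeg_BP^\phi$ lie between $\ddeg^\flat_{B'}P^\phi$ and $\ddeg^\flat_BP^\phi$.
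Hence for each nonzero $P\in H\{Y\}$ and all sufficiently small $B\in\ca B$,
\begin{equation}\label{eq:degrees}
\ndeg_{\ca B}P\ =\ \ddeg_BP^\phi\ =\ \ddeg^\flat_BP^\phi.
\end{equation}
So \ref{ne1} holds with $\theta=\phi$.

Suppose that $\ndeg_{\ca B}P\ges2$.
Apply Lemma~\ref{lem:lower} to $P^\phi$ over $H(\phi)^{\rc}$ with the derivation $\phi^{-1}\der$ and the valuation $\dot v$, taking $\ca G=H^\x\phi^{\Q}$.
The resulting $g$ satisfies $g^\dagger\in H$.
By \eqref{eq:coordinates} with $\theta=\phi$, the resulting $Q$ equals $g\phi^iR^\phi$, where $R\coloneqq(\partial\tilde P/\partial Z_i)(Z_0,\dots,Z_r)$.
Now $R$ is a nonzero $H$-linear combination of partial derivatives of $P$, and $\ndeg_{\ca B}R\ges1$ by \eqref{eq:degrees}.
So $P$ is not a minimal polynomial of~$\ca B$.
\end{proof}

\section{Embeddings close to the identity}\label{sec:close}

\subsection{Introduction}
In this section $1$ is active, and we use the flattening of $M$.
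We fix an ideal $J\subseteq\dot{\cao}$ of $\dot{\ca O}$ that satisfies $\der J\subseteq J$ and is type-definable over a small set.

\begin{defn}
A differential field embedding $\iota\colon F\to M$ of a differential subfield $F$ of $M$ is \deft{$J$-close} if $\iota f\in f(1+J)$ for all $f\in F$.
\end{defn}

In other words, $\iota$ induces the identity modulo $1+J$.
Such quotients are familiar as leading term structures of higher order in henselian fields; see for example \cite{flenner}.
A $J$-close embedding preserves the ordering and both valuations.
Also, for $Q\in F\{Y\}$ with $Q\dprece1$ and for $u\in\dot{\ca O}$,
\begin{equation}\label{eq:congruence}
\tilde u\in u+J\quad\Longrightarrow\quad(\iota Q)(\tilde u)\in Q(u)+J.
\end{equation}
Our goal is the following.

\begin{thm}[Extension Theorem]\label{thm:extension}
Every $J$-close embedding of a small differential subfield of $M$ extends to an elementary $J$-close embedding of a small definably closed subfield of~$M$.
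\end{thm}

\subsection{Extending in the coarsening}
We begin with a form of Hensel's lemma relative to~$J$.

\begin{lem}\label{lem:hensel}
If $P\in\dot{\ca O}\{Y\}$ satisfies $P(0)\in J$ and $P_1\dasymp1$, then $P$ has a zero in $J$.
\end{lem}
\begin{proof}
Let $r$ be the order of $P$, and assume that $h\coloneqq P(0)\neq0$.
Put $g\coloneqq h^{(r)}\in J$.
By Lemma~\ref{lem:flat}\ref{fl2}, we have $g\sim h(h^\dagger)^r$, so $g^\dagger\asymp h^\dagger$ and $(1/g)^{(i)}\prece(g^\dagger)^r/g\asymp1/h$ for $i\les r$.
As $P_1$ is obtained from $(P_1)_{\x g}$ by substituting $Y/g$ for $Y$, this yields $P_1\prece(P_1)_{\x g}/h$.
Hence $h\dprece(P_1)_{\x g}$, and so $1\les\ddeg^\flat P_{\x g}\les\dmul^\flat P=1$.
By d-henselianity, $P$ has a zero in $g\dot{\ca O}\subseteq J$.
\end{proof}

The second step of the next proof adapts \cite[Lemma~4.1]{pc-pairs} to $J$-close embeddings.

\begin{lem}\label{lem:maximal}
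Let $M_0$ be a small elementary substructure of $M$, let $F$ be a differential subfield of $M_0$, and let $\iota\colon F\to M$ be $J$-close.
Then $\iota$ extends to a $J$-close embedding of a small differential subfield $E$ of $M$ such that $\dot v(E^\x)$ is divisible, $\dot E=\dot M_0$, and $(E,\dot{\ca O}\cap E)$ is d-henselian.
\end{lem}
\begin{proof}
Consider the $J$-close extensions of $\iota$ whose domain $E$ satisfies $\dot v(E^\x)\subseteq\Q\,\dot v(F^\x)$ and $\dot E\subseteq\dot M_0$.
These bounds on the value group and residue field give $|E|\les2^{|M_0|}$, so $E$ is small.
By Zorn, take a maximal such extension, still denoted by $\iota$.
In each step below we use Lemma~\ref{lem:extend} with $U=1+J$.

\emph{Step 1: the value group.}
Suppose that $\dot v(E^\x)$ is not divisible.
Take a prime $p$ and $f>0$ in $E$ with $\dot vf\notin p\,\dot v(E^\x)$, and put $u\coloneqq f^{1/p}$ and $\tilde u\coloneqq(\iota f)^{1/p}$.
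Then $\tilde u\in u(1+J)$, since $J$ is convex.
For $Q\in E[Y]$ of degree less than $p$, the nonzero terms of $Q(u)$ have distinct values under $\dot v$.
So Lemma~\ref{lem:extend} applies to $Y^p-f$, and $E(u)$ has residue field $\dot E$.
This contradicts maximality.

\emph{Step 2: the residue field.}
Suppose that $\xi\in\dot M_0\setminus\dot E$, and take $u\in\dot{\ca O}$ with residue $\xi$.
If $\xi$ is d-transcendental over $\dot E$, then $Q(u)\dasymp1$ for all $Q\dasymp1$ in $E\{Y\}$.
By \eqref{eq:congruence}, setting $\iota u\coloneqq u$ gives a $J$-close extension of $\iota$ to $E\langle u\rangle$.

If $\xi$ is d-algebraic over $\dot E$, take an annihilator of $\xi$ over $\dot E$ of least complexity, and lift it to $P\in(\dot{\ca O}\cap E)\{Y\}$ with the same monomials.
Its separant does not vanish at $\xi$, so $(P_{+u})_1\dasymp1$.
By d-henselianity we can change $u$ within its residue class to arrange that $P(u)=0$.
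Then $(\iota P)(u)\in J$, and Lemma~\ref{lem:hensel} applied to $(\iota P)_{+u}$ gives a zero $\tilde u\in u+J$ of $\iota P$.
If $Q\dasymp1$ in $E\{Y\}$ has lower complexity than $P$, then so does its reduction, and thus $Q(u)\dasymp1$.
By \eqref{eq:congruence} and Lemma~\ref{lem:extend}, we again get a $J$-close extension to $E\langle u\rangle$.

In both cases $E\langle u\rangle$ has value group $\dot v(E^\x)$ and residue field $\dot E\langle\xi\rangle$, contradicting maximality.

\emph{Step 3: d-henselianity.}
In this step, balls are taken with respect to $\dot{\ca O}$.
The differential field $\dot E=\dot M_0$ is linearly surjective.
Suppose that $E$ is not d-henselian.
Then Fact~\ref{fact:ddeg}\ref{dd5} gives an element outside $E$, in an immediate extension with small derivation, that is a zero of some nonzero element of $E\{Y\}$.
So there are a nest $\ca B$ over $E$ and a nonzero $P\in E\{Y\}$ with $\ddeg^\flat_BP\ges1$ for all $B\in\ca B$.
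Take such a $P$ of least complexity.
By Lemma~\ref{lem:lower} and Step~1, after discarding some large balls we have $\ddeg^\flat_BP=1$ for all $B\in\ca B$.
By d-henselianity and saturation, $P$ has a zero $u\in\bigcap\ca B$ in $M$.

For $B=a+g\dot{\ca O}$ in $\ca B$, with $a,g\in E$, put $u_B\coloneqq(u-a)/g$ and
\[
X_B\ \coloneqq\ \iota a+(\iota g)(u_B+J)\ =\ u+(\iota a-a)+gJ.
\]
If $B'\subseteq B$ has center $a_1\in E$, then $\iota(a_1-a)-(a_1-a)\in gJ$, so $X_{B'}\subseteq X_B$.
Let $G\dasymp1$ be a multiple of $P_{+a,\x g}$ by an element of $E$.
Then $G(u_B)=0$ and $(G_{+u_B})_1\dasymp1$, so $\iota G$ has a zero in $u_B+J$ by Lemma~\ref{lem:hensel}.
That is, $\iota P$ has a zero in $X_B$.
Since the sets $X_B$ form a small chain of type-definable sets, $\iota P$ has a zero $\tilde u\in\bigcap_BX_B$.

Let $Q\in E\{Y\}$ be nonzero of lower complexity than $P$.
Take $B=a+g\dot{\ca O}$ in $\ca B$ with $\ddeg^\flat_BQ=0$, and scale $Q$ so that $Q_{+a,\x g}\dasymp1$.
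Then $Q(u)\dasymp1$.
Since $(\tilde u-\iota a)/\iota g\in u_B+J$, applying \eqref{eq:congruence} to $Q_{+a,\x g}$ gives $(\iota Q)(\tilde u)\in Q(u)(1+J)$.
So $\iota$ has a $J$-close extension to $E\langle u\rangle$.
This field is immediate over $E$ with respect to $\dot v$, because $Q(u)\dsim Q(a)$.
As $u\notin E$, this contradicts maximality.
\end{proof}

\subsection{Uncoarsening}
The next lemma is a version of \cite[Lemmas~3.6--3.8]{pc-pairs}.
Those lemmas assume that the coarsening is a pre-$H$-field, which the flattening is not, so we give the proof.

\begin{lem}\label{lem:uncoarsen}
Let $M_0$ be an elementary substructure of $M$ and let $E$ be a differential subfield of $M_0$ such that $(E,\dot{\ca O}\cap E)$ is d-henselian and $\dot E=\dot M_0$.
Then $E$ is an $\upomega$-free newtonian $H$-subfield of $M$.
\end{lem}
\begin{proof}
Take a lift $\bm k\subseteq E$ of $\dot E$.
It is also a lift of $\dot M_0$, so it contains the constants of $M_0$ by Lemma~\ref{lem:flat}\ref{fl1}.
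Thus $E$ is an $H$-subfield.
The elements $>C$ of $\bm k$ are coinitial among those of $M_0$, so $E$ is $\upomega$-free by Fact~\ref{fact:omega}\ref{om1}.

Let $P\in E\{Y\}$ have Newton degree $1$, and scale it so that $P\dasymp1$.
It has a zero $y\prece1$ in $M_0$.
Take $a\in\bm k$ with $y-a\dprec1$, so $a\prece1$ and $P(a)\dprec1$.
For a positive active $\theta\prece1$ with $\ddeg P^\theta=1$, we have $(P^\theta_{+a})_1\asymp P^\theta$, and hence $(P_{+a})_1\dasymp1$ by Lemma~\ref{lem:flat}\ref{fl3}.
By d-henselianity, $P$ has a zero in $a+(\dot{\cao}\cap E)\subseteq\ca O\cap E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $F_0$ be the given domain.
By Lemma~\ref{lem:maximal}, we obtain small differential subfields $F_0\subseteq F_1\subseteq\cdots$ with compatible $J$-close embeddings and small elementary substructures $M_0\subseteq M_1\subseteq\cdots$ of $M$ such that $F_n\subseteq M_n$ and, with respect to $\dot v$, the field $F_{n+1}$ is d-henselian with divisible value group and residue field $\dot M_n$.
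Then $E\coloneqq\bigcup_nF_n$ is d-henselian, is contained in $\bigcup_nM_n$, and has the same residue field as the latter.
It is real closed, being henselian with real closed residue field and divisible value group.
By Lemma~\ref{lem:uncoarsen}, it is an $\upomega$-free newtonian $H$-subfield.
So $E$ is definably closed by Proposition~\ref{prop:newtonian}, and its $J$-close embedding is elementary by Fact~\ref{fact:closed}\ref{cl1}.
\end{proof}

\section{Definable closure and definable functions}\label{sec:main}

\subsection{Definable points in a nest}
The following estimate lets us choose the ideal $J$.
Its idea is that if the difference of two zeros of $P$ varied very fast compared with the size of the nest, then the highest derivative in $P$ would be negligible, and $P$ would not be minimal.

\begin{lem}\label{lem:estimate}
Let $H$ be regular, and suppose that $h^\dagger\asymp1$ for some $h\in H^\x$ with $h\not\asymp1$, so $1$ is active.
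Let $\ca B$ be a nest over $H$, with a radius $g_B\in H$ chosen for each $B\in\ca B$.
Let $z$ and $z+e$ be distinct zeros in $\bigcap\ca B$ of a minimal polynomial $P$ of $\ca B$, and let $w\in M$ satisfy $e\prece w\dprec g_B$ for all $B\in\ca B$.
Then
\[
(e/g_B)^{(n)}\ \dprec\ e/w\qquad\text{for all $B\in\ca B$ and all $n$.}
\]
\end{lem}
\begin{proof}
Suppose that this fails for $B_0$ and $n$, and put $s\coloneqq(e/g_{B_0})^\dagger$ and $\beta\coloneqq-\dot vs$.
By Lemma~\ref{lem:flat}\ref{fl2}, we have $s^n\dsucce g_{B_0}/w\dsucc1$.
Hence $\beta>0$, and for all $B\subseteq B_0$ in $\ca B$,
\begin{equation}\label{eq:width}
0\ \les\ \dot vg_B-\dot vg_{B_0}\ \les\ n\beta.
\end{equation}
Since $\beta=o(\dot v(e/g_{B_0}))$, it follows that $\beta=o(\dot v(e/g_B))$ and $(e/g_B)^\dagger\asymp s$ for all such $B$.
By \eqref{eq:width}, the value $\dot vg_B$ can increase by $\beta/2$ only finitely often as $B$ shrinks.
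So every sufficiently small $B=a+g\ca O$ in $\ca B$, with $a\in H$ and $g=g_B$, satisfies
\begin{equation}\label{eq:narrow}
\dot vg_{B'}-\dot vg\ <\ \beta/2\qquad\text{for all $B'\in\ca B$.}
\end{equation}

Let $r$ be the order of $P$ and $S$ its separant.
By Proposition~\ref{prop:nest}, we can take such a $B\subseteq B_0$ and a positive active $\theta\prece1$ with $\theta^\dagger\in H$ such that $\ddeg_BP^\theta=1$ and $\ddeg_BS^\theta=0$.
Put
\[
G\ \coloneqq\ b^{-1}P^\theta_{+a,\x g},\qquad u\ \coloneqq\ (z-a)/g,\qquad\varepsilon\ \coloneqq\ e/g,
\]
where $b\in M^\x$ is chosen so that $G\asymp1$.
Then $G(u)=G(u+\varepsilon)=0$ in $M^\theta$, and
\[
G_{+u}\ \asymp\ (G_{+u})_1\ =\ c_0Y+\dots+c_rY^{(r)}\ \asymp\ 1
\]
for certain $c_i\in\ca O$.
As $\theta\dasymp1$ and $s\dsucc1$, Lemma~\ref{lem:flat}\ref{fl2} gives $(\theta^{-1}\der)^i\varepsilon\dasymp\varepsilon s^i$ for all $i$.
In the equation $G_{+u}(\varepsilon)=0$, the terms of degree at least $2$ are therefore $\dprec\varepsilon/s$, and the linear terms of order less than $r$ are $\dprece\varepsilon s^{r-1}$.
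Hence $\dot vc_r\ges\beta$.
In particular $r\ges1$, since some $c_i\asymp1$.

The polynomial $\partial G/\partial Y^{(r)}=b^{-1}g\theta^rS^\theta_{+a,\x g}$ has dominant degree $0$ and value $c_r$ at $u$, so $\partial G/\partial Y^{(r)}\asymp c_r$.
Let $G^*$ be obtained from $G$ by substituting $0$ for $Y^{(r)}$.
Then $G-G^*\asymp\partial G/\partial Y^{(r)}\asymp c_r$, and so
\[
\dot v\big(G^*(u)\big)\ \ges\ \beta\qquad\text{and}\qquad(G^*_{+u})_1\ \asymp\ 1.
\]
By \eqref{eq:coordinates} applied to $P_{+a}$, we have $G^*=b^{-1}(P^*)^\theta_{+a,\x g}$ for some nonzero $P^*\in H\{Y\}$ of order less than $r$.

Take $f\in M$ with $\dot vf=\beta/2$.
By Fact~\ref{fact:ddeg}\ref{dd2} in $(M^\theta,\dot{\ca O})$, the linear part of $G^*_{+u,\x f}$ has value $\beta/2+o(\beta)$ under $\dot v$, which is less than the value of its constant term.
So $\dmul^\flat G^*_{+u,\x f}\ges1$, and Lemma~\ref{lem:flat}\ref{fl3} gives $\ndeg P^*_{+z,\x gf}\ges1$.
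By \eqref{eq:narrow}, the ball $z+gf\ca O$ is contained in every ball of $\ca B$.
Thus $\ndeg_{\ca B}P^*\ges1$, contradicting the minimality of~$P$.
\end{proof}

\begin{thm}\label{thm:nest}
Let $H$ be regular and let $\ca B$ be a nest over $H$.
The following are equivalent:
\begin{enumerate}
\item $\bigcap\ca B$ contains an element of $\dcl(H)$;
\item $\ca B$ has a minimal polynomial, and each minimal polynomial of $\ca B$ has exactly one zero in $\bigcap\ca B$;
\item for some $P\in H\{Y\}$ with a zero in $\bigcap\ca B$ and some $a+g\ca O\in\ca B$ with $a,g\in H$, the differential polynomial $P_{+a,\x g}$ is rigid.
\end{enumerate}
In that case, \textup{(iii)} holds for every minimal polynomial $P$ and all sufficiently small balls of $\ca B$.
\end{thm}
\begin{proof}
If a minimal polynomial has exactly one zero in $\bigcap\ca B$, then by saturation it has exactly one zero in each sufficiently small $B\in\ca B$.
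Together with Proposition~\ref{prop:nest}\ref{ne2}, this shows that (ii) implies (iii) and the last claim.
Clearly (iii) implies (i).

Let $y\in\dcl(H)\cap\bigcap\ca B$.
Since $y$ is d-algebraic over $H$, the nest has a minimal polynomial.
Let $P$ be any such.
It has a zero $z\in\bigcap\ca B$, and we suppose towards a contradiction that it has another one, $z+e$.

If $Q\in H\{Y\}$ is nonzero of lower complexity than $P$, then $\ndeg_BQ=0$ for some $B\in\ca B$, so $Q(z)\sim Q(a)\sim Q(z+e)$ for any $a\in B\cap H$.
By Lemma~\ref{lem:extend}, the field $F\coloneqq H\langle z\rangle$ is immediate over $H$, and there is an embedding $\iota\colon F\to M$ over $H$ with $\iota z=z+e$ and $\iota f\sim f$ for all $f\in F^\x$.
By Lemma~\ref{lem:elementary} and Proposition~\ref{prop:immediate}, $\iota$ extends to an automorphism $\tau$ of $M$, and $\dcl(F)$ is immediate over $H$.

For any $y^*\in\dcl(H)$, we have $\tau(y^*-z)=y^*-z-e$.
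So $y^*-z$ is nonzero, and it is asymptotic to an element of $H$, since it lies in $\dcl(F)$.
Applying $\tau$ to this asymptotic relation gives $e\prec y^*-z$.
Take $h_1\in H$ with $y-z\sim h_1$, put $y_1\coloneqq y-h_1\in\dcl(H)$ and $w\coloneqq y_1-z$, and take $h_2\in H$ with $w\sim h_2$.
Then $h\coloneqq h_2/h_1\prec1$.
Passing to $M^{|h^\dagger|}$, we arrange that $h^\dagger\asymp1$, and we use the flattening from now on.
Then $h\dprec1$, so for any radius $g$ of a ball in $\ca B$,
\[
e\ \prec\ w\ \dprec\ y-z\ \prece\ g.
\]

Now define
\[
J\ \coloneqq\ \{f\in M: f^{(n)}\dprec e/w\ \text{for all}\ n\}.
\]
This is a type-definable subset of $\dot{\cao}$ with $\der J\subseteq J$ and $e/w\notin J$.
It is an ideal of $\dot{\ca O}$ by the Leibniz rule, as $\der\dot{\ca O}\subseteq\dot{\ca O}$.
We claim that $\iota$ is $J$-close.
Let $Q$ be as above, and use Proposition~\ref{prop:nest}\ref{ne1} to take $B=a+g\ca O$ in $\ca B$ and a positive active $\theta\prece1$ with $\ddeg_BQ^\theta=0$.
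Let $G\asymp1$ be a scalar multiple of $Q^\theta_{+a,\x g}$, and put $u\coloneqq(z-a)/g$, so $G(u)\asymp1$.
By Lemma~\ref{lem:estimate} we have $e/g\in J$, and $J$ is closed under $\theta^{-1}\der$ because $\theta\dasymp1$.
Therefore
\[
Q(z+e)/Q(z)\ =\ G(u+e/g)/G(u)\ \in\ 1+J,
\]
which proves the claim by Lemma~\ref{lem:extend}.

By Theorem~\ref{thm:extension}, extend $\iota$ to an elementary $J$-close embedding of a definably closed field.
Its domain contains $y_1$, which it fixes.
Thus $e=w-\iota w\in wJ$, contradicting $e/w\notin J$.
\end{proof}

\subsection{The main theorem}
\begin{cor}\label{cor:regular}
A regular $H$ is definably closed if and only if it satisfies \ref{D3}.
\end{cor}
\begin{proof}
The condition is clearly necessary.
Suppose that it holds and that $y\in\dcl(H)\setminus H$.
By Proposition~\ref{prop:immediate}, the $H$-balls containing $y$ form a nest $\ca B$.
Take $P$, $a$, and $g$ as in Theorem~\ref{thm:nest}(iii), and let $z\in\bigcap\ca B$ be a zero of $P$.
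Then $(z-a)/g\in H$ by \ref{D3}.
So $z\in H$, contradicting that $\ca B$ is a nest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of \ref{D1}--\ref{D3} asks for closure under $\emptyset$-definable operations, so they are necessary.
They are sufficient by Lemma~\ref{lem:regular} and Corollary~\ref{cor:regular}.
\end{proof}

For differential polynomials of bounded order and degree, rigidity is a first-order condition on the coefficients.
For each $n$, we thus have a $\emptyset$-definable function $\nu_n$ sending the coefficients of a rigid $P$ of order and degree at most $n$ to its zero in $\ca O$.
Let $\ca F$ consist of the semialgebraic functions defined over $\Q$, the maps $\der$ and $\st$, the inverses of the maps \eqref{eq:three}, and all $\nu_n$, each extended by $0$ outside its domain.

\begin{cor}\label{cor:terms}
Let $A$ be a subset of a closed $H$-field $K$.
Then $\dcl(A)$ is the closure of $A\cup\Q$ under $\ca F$.
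If $f\colon K^n\to K$ is $A$-definable, then $K^n$ can be partitioned into finitely many $A$-definable sets, on each of which $f$ is given by an $\ca F$-term with parameters from $A$.
\end{cor}
\begin{proof}
The closure of $A\cup\Q$ under $\ca F$ is contained in $\dcl(A)$ and satisfies \ref{D1}--\ref{D3}, which gives the first claim.
Hence for every tuple $y$ in an elementary extension of $K$, there is an $\ca F$-term $t$ over $A$ with $f(y)=t(y)$.
By compactness, finitely many terms suffice.
\end{proof}

Finally, here is the test for rigidity promised in the introduction.

\begin{lem}\label{lem:linear}
Let $P\in M\{Y\}$ be quasilinear with a zero $z\in\ca O$.
Then $P$ is rigid if and only if $L\coloneqq(P_{+z})_1$ has no nonzero zero in $\ca O$.
\end{lem}
\begin{proof}
Put $G\coloneqq P_{+z}$, and let $e\in\ca O$ be a nonzero zero of $G$ or of $L$.
Since $G_0=0$ and $\ndeg G_{\x e}\les1$, we have $G^\theta_{\x e}\sim L^\theta_{\x e}$ for all active $\theta>0$ of sufficiently large valuation.
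Substituting $1+Y$ for $Y$ gives $G^\theta_{+e,\x e}\sim L^\theta_{+e,\x e}$.
Both sides have dominant degree $1$, and one has constant term $0$.
So $G_{+e,\x e}$ and $L_{+e,\x e}$ both have Newton multiplicity $1$, and hence a zero in $\cao$.
Thus $G$ and $L$ both have a zero asymptotic to $e$.
\end{proof}

\section{The case of transseries}\label{sec:T}

Condition \ref{D2} was used only to obtain regularity.
In $\T$ this comes for free.
We view $\T$ as an elementary substructure of $M$.

\begin{lem}\label{lem:Tregular}
Every real closed $H$-subfield $H$ of $\T$ is regular.
\end{lem}
\begin{proof}
If $H\subseteq\R$, then $1$ is an anchor, and a grounded $H$ also has an anchor.
In the remaining case, let $h>\R$ in $H$, and take $f>\R$ in $H$ with $f^\dagger\prec h^\dagger$.
Since $f^\dagger\succ(1/\log h)'=-h^\dagger/(\log h)^2$, the element $h_1\coloneqq(h^\dagger/f^\dagger)^{1/2}$ of $H$ satisfies $\R<h_1<\log h$.
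The iterated logarithms of $h$ are coinitial among the transseries $>\R$, so iterating this construction shows that $H$ is $\upomega$-free, by Fact~\ref{fact:omega}\ref{om1}.
\end{proof}

Together with Corollary~\ref{cor:regular}, this gives:

\begin{cor}\label{cor:T}
A subset of $\T$ is definably closed if and only if it satisfies \ref{D1} and \ref{D3}.
\end{cor}

For Laurent series, the criterion takes a familiar form that explains the two examples in the introduction.

\begin{cor}
Let $y\in\R(\!(x^{-1})\!)$ be d-algebraic over $H\coloneqq\R(x)^{\rc}$, and let $P$ be an annihilator of $y$ over $H$ of least complexity.
Then $y$ is definable in $\T$ over $\R(x)$ if and only if $(P_{+y})_1$ has no nonzero zero $f\in\T$ with $f\prec x^{-n}$ for all $n$.
\end{cor}
\begin{proof}
If $y\in H$, then both conditions hold.
Otherwise, the balls $B_n\coloneqq y+x^{-n}\ca O$ form a nest over $H$.
Let $Q\in H\{Y\}$ with $Q(y)\neq0$.
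The coefficients of $Q_{+y}$ are Puiseux series, so $Q_{+y,\x x^{-n}}\sim Q(y)$ for large $n$, and then $\ndeg_{B_n}Q=0$.
Hence $P$ is a minimal polynomial of the nest.
By Theorem~\ref{thm:nest}, $y$ is definable over $H$ if and only if $P_{+y,\x x^{-n}}$ is rigid for all large $n$.
By Lemma~\ref{lem:linear}, this means that for large $n$, the polynomial $(P_{+y})_1$ has no nonzero zero $f\prece x^{-n}$ in $\T$.
Its zeros in $\T$ form a finite-dimensional real vector space, so they have only finitely many valuations, and the result follows.
\end{proof}

\end{document}
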